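\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\Sh{\mathcal{S}}
\def\p{\partial}
\def\eps{\varepsilon}
\def\ord{\operatorname{ord}}
\def\id{\operatorname{id}}

\title{Small Growth Vectors of Special Multi-Flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The small growth vectors of all Goursat germs were computed by Jean in 1996.
For special $m$-flags with $m\ge2$, a formula valid in all lengths has been
available only for the normal forms without constants. We treat all germs, in
every width and length. We prove that at every point the small flag passes
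through each member of the big flag, at times given by a recursion of Jean's
type. The weights thus split into packets of $m$ numbers, and we give an exact
formula for each packet. A recursion on pairs of filtrations of $\R^{m+1}$
evaluates this formula, unless a cancellation occurs in an explicit
polynomial in one variable. Such resonances are absent from the Goursat theory,
but they exist in width~2 and are of an arithmetic nature: in a family of
special 2-flags attached to monomial space curves, the degree of nonholonomy
jumps exactly at the solutions of a Pell equation.

\medskip\noindent
{\it Key words:} special multi-flag; small growth vector; degree of
nonholonomy; monster tower; iterated integral.

\noindent
{\it Mathematics Subject Classification:} 58A30; 58A17; 53C17.
\end{abstract}

\section{Introduction and main theorem}\label{intro}

A bracket generating distribution $D$ has two flags. The {\it big flag}
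consists of its consecutive Lie squares. The {\it small flag} consists of the
modules $V_1=D$, $V_{i+1}=V_i+[D,V_i]$, and the dimensions of the spaces
$V_i(p)$ form the {\it small growth vector} at a point $p$. The same
information is carried by the list of {\it weights}, in which $i$ is repeated
$\dim V_i(p)-\dim V_{i-1}(p)$ times (with $V_0=0$). The largest weight is the
{\it degree of nonholonomy}. The weights give the shape of small
sub-Riemannian balls and the grading of the nilpotent approximation \cite{Bel}.

For Goursat distributions these numbers are completely understood. Jean
\cite{Jean} computed them at every configuration of a car with trailers, by a
recursion on words in three letters. His strata became the geometric classes of
\cite{Mor04b} and the RVT classes of \cite{MZ}. Later the small growth vector
was related to the Puiseux characteristic \cite{Sha} and to the multiplicity
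sequence \cite{CKS} of a plane branch. We take up the same problem for the wider
analogues of Goursat flags \cite{KRub,Mor04a}.

\begin{definition}\label{defflag}
A distribution $D$ on a manifold $M$ generates a {\it special $m$-flag of
length $r$} if its consecutive Lie squares
$D=D^r\subset D^{r-1}\subset\dots\subset D^0=TM$ have constant ranks
$m+1,2m+1,\dots,(r+1)m+1$, and $D^1$ locally contains an involutive
subdistribution of corank one. We allow the width $m$ to be~1, which gives
the Goursat flags.
\end{definition}

The germs of such distributions are those found on the monster (or Semple)
tower over $\R^{m+1}$, and they describe the kinematics of an articulated arm
\cite{PS}. Mormul gave polynomial pseudo-normal forms for them, called EKR
forms \cite{Mor04a}. An EKR form is specified by a word of length $r$ over
$\{1,\dots,m+1\}$ and by a number of real constants. In \cite{Mor09} he showed,
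for $m=2$, that the word is an invariant, the {\it singularity class}.
He also pointed out \cite[Remark~4(a)]{Mor09} that the analogue of
Jean's finer theory was missing.

What is known in this direction is the following. When all the constants
vanish, an EKR form is weighted homogeneous, and its weights are read off from
the word \cite{Mor04a,Sik}. Sikorski \cite{Sik} has recently shown that in this
case they also determine the word; he leaves aside the forms with constants,
whose weights cannot be extracted in that way. Some vectors in small lengths
were computed directly by Mormul and Pelletier \cite{MP}, who doubted that the
singularities of Jean's type could be put in any order. Codes and
stratifications of the higher towers are studied in \cite{CM,CCKS} from the
point of view of curve singularities.

Our aim is to compute the weights for arbitrary words and arbitrary constants.
In Section~\ref{recs} we split the space of linear functions of the EKR
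coordinates as $Y_0\oplus Y_1\oplus\dots\oplus Y_r$, where $\dim Y_0=m+1$ and
$\dim Y_k=m$ for $k\ge1$. For a linear function $y$ let $w(y)$ be the least
$i$ such that $dy$ does not vanish on $V_i(0)$. The function $w$ determines the
small flag at~$0$. We attach to the EKR form:
\begin{itemize}\itemsep=0pt
\item[--] integers $1=\mu_0\le\mu_1\le\dots\le\mu_r$, their sums
$s_k=\mu_0+\dots+\mu_k$, and {\it expected weights} $e_k(y)$ for $y\in Y_k$.
They are obtained in $r$ steps of linear algebra in dimension $m+1$
(Definition~\ref{defe});
\item[--] {\it margins} $\eps_k\in\{1,2,\dots,\infty\}$, read off from the same
recursion, and {\it linear weights} $\ell_k(y)$, which are orders of explicit
vector polynomials in one variable (Section~\ref{runs});
\item[--] first order integral operators $T_k$, acting on vectors of iterated
integrals (formula~\eqref{T}). The order of such a vector is denoted by $\nu$.
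\end{itemize}

\begin{theorem}[main theorem]\label{main}
Let $D$ be a germ of a special $m$-flag of length $r$, with $m,r\ge1$, given in
an EKR form with arbitrary constants. Let $1\le k\le r$ and $0\ne y\in Y_k$.
Then:
\begin{enumerate}\itemsep=2pt
\item[\rm(a)] $w(y)=1+\nu\bigl(T_1T_2\cdots T_k(1\otimes y)\bigr)$.
\item[\rm(b)] $s_{k-1}<e_k(y)\le w(y)\le s_k$. The small flag refines the big
flag:
\[
V_{s_k}(0)=D^{r-k}(0).
\]
The weights of $D$ are $1$, taken $m+1$ times, and the values of $w$ on
$Y_1,\dots,Y_r$, taken with their multiplicities.
\item[\rm(c)] $\min\{w(y),\,e_k(y)+\eps_k\}=\min\{\ell_k(y),\,e_k(y)+\eps_k\}$.
In particular, $w(y)=e_k(y)$ if and only if $\ell_k(y)=e_k(y)$.
\end{enumerate}
\end{theorem}

We call $y$ {\it resonant} if $\ell_k(y)>e_k(y)$. This means that the terms of
the expected order cancel in the polynomial defining $\ell_k(y)$. In the absence
of resonances the recursion for $e_k$ gives the small growth vector, and so it
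is the extension of Jean's recursion to all widths. The runs and rigid steps
mentioned below are defined in Section~\ref{runs}.

\begin{corollary}\label{cor}
\begin{enumerate}\itemsep=0pt
\item[\rm(i)] Every small growth vector of a special $m$-flag contains all the
numbers $m+1,2m+1,\dots,(r+1)m+1$, and its consecutive entries differ by at
most $m$. The degree of nonholonomy lies in $(s_{r-1},2s_{r-1}]$.
\item[\rm(ii)] If $m=1$, or if no run has more than one rigid step, then
$w=e_k$ on $Y_k$ for all $k$.
\item[\rm(iii)] If the word ends with at least $2\mu_r$ letters $1$, then
$w=\ell_k$ on $Y_k$ for all $k$.
\end{enumerate}
\end{corollary}

Item (ii) contains both Jean's theorem and the case without constants
(Examples~\ref{ex1} and~\ref{ex3}). One might hope that resonances never occur.
They do, already in width~2. Let $F_1=F_2=1,F_3=2,\dots$ be the Fibonacci
numbers.

\begin{theorem}\label{pell}
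For integers $1<L<N\le n$, consider the germ of the monster tower over $\R^3$
at the $(n+3)$-rd prolongation, at $t=0$, of the curve
$(t^{2N+L+1},\,t^{3N+2L+1},\,t^{4N+2L+1})$. It lies in the singularity class
$1.2.3.3.1\dots1$. Its degree of nonholonomy is
\[
n+3N+2L+2,
\]
except when $(2L-1,\,2N+1)=(F_{6i+1},F_{6i+2})$ for some $i\ge1$. In the
exceptional cases it exceeds this number by $\min\{N-L,\ n+1-N\}$.
\end{theorem}

The first exceptional curve is $(t^{28},t^{45},t^{55})$. The EKR forms in
Theorem~\ref{pell} have just two nonzero constants, at the places $L+3$ and
$N+3$ of the word. Thus the weights of special 2-flags are not piecewise
polynomial functions of such places (Remark~\ref{nopoly}), and the exception
made for resonances cannot be dropped. Another difference from the Goursat
case is shown in Appendix~\ref{same}: the small growth vector does not
determine the singularity class.

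Parts (a) and (b) of Theorem~\ref{main} hold without exception. Part (c)
evaluates (a) in all cases but one. When $\ell_k(y)\ge e_k(y)+\eps_k$ it gives
only $w(y)\ge e_k(y)+\eps_k$, and one has to return to (a). We do not give a
list of the vectors that occur.

The proofs use the series of Chen and Fliess \cite{Chen,Fli} and standard facts
on shuffles \cite{Reu}. The operators $T_k$ are a form of the adjoint equation
of control theory. The idea of comparing weights with orders of vanishing of
coordinates comes from the Goursat case \cite{Jean,CKS}. Theorem~\ref{main} is
proved in Sections~\ref{exact} and~\ref{pf}, and Theorem~\ref{pell} in
Appendix~\ref{pfpell}.

\section{EKR forms produce a recursion of Jean's type}\label{recs}

\subsection{EKR forms read backwards}

Let $(Z_1,\dots,Z_{m+1})$ be an ordered frame of a distribution. The operation
$j\in\{1,\dots,m+1\}$, with real constants $c_j,\dots,c_m$, adds variables
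$x_1,\dots,x_m$ and produces the frame
\[
Z_1'=\sum_{i<j}x_iZ_i+Z_j+\sum_{i>j}(c_{i-1}+x_{i-1})Z_i,\qquad
Z'_{i+1}=\frac{\p}{\p x_i}\quad(1\le i\le m).
\]
An {\it EKR form} of type $j_1.j_2\dots j_r$ is the germ at $0$ obtained from
the coordinate frame of $\R^{m+1}$ by the operations $j_1,\dots,j_r$. The member
$D^l$ of its big flag is the pullback of the distribution obtained after $l$
operations.

\begin{theorem}[{\cite[Theorem 3]{Mor04a}; \cite{KR} for $m=1$}]
Every germ of a special $m$-flag of length $r$ is equivalent to an EKR form of
length $r$.
\end{theorem}

At each stage the frame is dual to the differentials of $m+1$ of the
coordinates, say $a_1,\dots,a_{m+1}$, which we call active. After the
operation $j$ the active coordinates are $a_j,x_1,\dots,x_m$, and the new
Pfaffian equations are
\[
da_i=x_i\,da_j\quad(i<j),\qquad d(a_i-c_{i-1}a_j)=x_{i-1}\,da_j\quad(i>j).
\]
We number the operations backwards: {\it step $k$} is the operation number
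$r-k+1$. Its {\it pivot} is $v_k=a_j$. Let $W_k$ be the span of the $a_i$,
let $H_k$ be the span of the $x_i$, and let $Y_k$ be the span of the $m$
functions differentiated on the left-hand sides. Finally, let $W_0=Y_0$ be the
span of the coordinates that are active at the end. Then
\[
W_{k-1}=\R v_k\oplus H_k,\qquad W_k=\R v_k\oplus Y_k\qquad(1\le k\le r),
\]
and there are isomorphisms $I_k\colon H_k\to Y_k$ such that $D$ is given by
\begin{equation}\label{pfaff}
d(I_kf)=f\,dv_k,\qquad f\in H_k,\quad 1\le k\le r.
\end{equation}
For $k<r$ the pivot $v_{k+1}$ is $a_1$. So $v_{k+1}=v_k$ if $j=1$, and
$v_{k+1}\in Y_k$ otherwise. The space of all linear functions is
$Y_0\oplus\dots\oplus Y_r$, and
\begin{equation}\label{big}
D^{r-k}(0)^\perp=\{dy:\ y\in Y_{k+1}\oplus\dots\oplus Y_r\}.
\end{equation}

\subsection{Order functions}

An {\it order function} on a real vector space $U$ is a map
$o\colon U\to\{0,1,\dots,\infty\}$ such that all the sets $U_i=\{o\ge i\}$ are
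subspaces. The multiplicity of a value $i$ is $\dim U_i/U_{i+1}$. For example,
$w$ is an order function, and its values with multiplicities are the weights
of $D$.

A linearly independent family $(u_i)$ is {\it adapted} if
$o(\sum c_iu_i)=\min\{o(u_i):c_i\ne0\}$ for all real $c_i$. Nonzero vectors
with distinct values form an adapted family. In finite dimension every adapted
family extends to an adapted basis, and two order functions have a common
adapted basis.

The order function $o\otimes o'$ on $U\otimes U'$ is defined by the subspaces
$\sum_{i+j=n}U_i\otimes U'_j$. If $(u_i')$ is an adapted family in a
finite-dimensional $U'$, then for all $u_i\in U$
\begin{equation}\label{tens}
(o\otimes o')\Bigl(\sum u_i\otimes u_i'\Bigr)=\min_i\bigl(o(u_i)+o'(u_i')\bigr),
\end{equation}
and similarly with the factors exchanged. Hence, if a linear map $J$ raises
orders by at least (or exactly) $c$, then so does $J\otimes\id$. We write
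$f\wedge v=f\otimes v-v\otimes f$.

\subsection{Orders and expected weights}

\begin{definition}\label{defe}
Define order functions $\nu_k$ and $e_k$ on $W_k$ as follows. Put $\mu_0=1$ and
$\nu_0=e_0=1$ on $W_0\setminus\{0\}$. For $k\ge1$ put $\mu_k=\nu_{k-1}(v_k)$
and, for $c\in\R$ and $f\in H_k$,
\begin{align*}
\nu_k(cv_k+I_kf)&=\begin{cases}\mu_k,&c\ne0,\\ \mu_k+\nu_{k-1}(f),&c=0,\end{cases}\\
e_k(cv_k+I_kf)&=(\nu_{k-1}\otimes e_{k-1})(f\wedge v_k).
\end{align*}
Put $s_k=\mu_0+\dots+\mu_k$ and $s_{-1}=0$.
\end{definition}

Note that $e_k(v_k)=\infty$. An immediate induction gives, on $W_k$,
\begin{equation}\label{elem}
\mu_k\le\nu_k\le e_k,\qquad s_{k-1}<e_k .
\end{equation}
If $c\neq0$, then $e_k(cv_k+I_kf)\ge\nu_k(I_kf)>\mu_k$. Therefore
\begin{equation}\label{inY}
e_k(g)=\nu_k(g)\quad\Longrightarrow\quad g\in Y_k .
\end{equation}

\begin{example}\label{ex1}
Let $m=1$. Then $e_k$ has one value on $Y_k\setminus\{0\}$, and it exceeds the
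previous value by $\mu_{k-1}$, whether or not the pivot changes. By
Corollary~\ref{cor}(ii) the weights are $1,1,s_0+1,\dots,s_{r-1}+1$. This is
Jean's theorem, in the form which identifies the differences of the weights
with multiplicities \cite{CKS}.
\end{example}

\begin{example}\label{ex2}
Let $m=2$ and $k\ge2$, and let $y_1,y_2$ be a basis of $Y_{k-1}$ adapted to
both $\nu=\nu_{k-1}$ and $e=e_{k-1}$. If $v_k=v_{k-1}$, the values of $e_k$ on
$Y_k$ are $\mu_{k-1}+e(y_1)$ and $\mu_{k-1}+e(y_2)$. Otherwise $f\wedge v_k$
ranges over the span of $v_{k-1}\wedge v_k$ and $y_1\wedge y_2$, and the values
are
\[
\mu_{k-1}+e(v_k)\qquad\text{and}\qquad\min\{\nu(y_1)+e(y_2),\ \nu(y_2)+e(y_1)\}.
\]
In the class $1.2.1$ this gives the weights $1,1,1,2,2,3,3,4$, followed by $5$
or $6$ according as $\nu_2$ does or does not take the value $2$ on $Y_2$. The
first case is the vector $[3,5,7,8,9]$ found in \cite{MP}.
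\end{example}

\subsection{Runs, margins and linear weights}\label{runs}

The {\it gap} of step $k$ is $\gamma_k=e_{k-1}(v_k)-\mu_k\ge0$. The step is
{\it free} if $\gamma_k=0$, {\it retaining} if $v_k=v_{k-1}$ (then
$\gamma_k=\infty$), and {\it rigid} otherwise. Step~1 is free. A {\it run}
consists of a free step and all the non-free steps directly following it. If
$k$ belongs to the run that starts at $\kappa$, its {\it margin} is
\[
\eps_k=\min\{\gamma_j:\ \kappa<j\le k\}\ge1,\qquad \eps_\kappa=\infty .
\]

\begin{example}\label{ex3}
Suppose that all the constants vanish. By induction, the coordinates lying in
$W_k$ form a basis adapted to $\nu_k$ and $e_k$, and $e_k=\nu_k$ on $Y_k$.
Indeed, of two different coordinates $f,v_k\in W_{k-1}$ at least one lies in
$Y_{k-1}$. So there are no rigid steps.
\end{example}

To the run that starts at $\kappa$ we attach a polynomial curve. Choose any
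linear form $\chi$ on $W_{\kappa-1}$ such that $\chi(v_\kappa)=1$ and $\chi=0$ on
$\{\nu_{\kappa-1}>\mu_\kappa\}$. Define a linear map $\rho$, with values in
$t\,\R[t]$, by
\[
\rho(f)=\chi(f)\,t\quad(f\in W_{\kappa-1}),\qquad
\rho(I_jf)=\int_0^t\rho(f)\,d\rho(v_j)\quad(f\in H_j,\ j\text{ in the run}).
\]
Define $T_j^\rho\colon\R[t]\otimes W_j\to\R[t]\otimes W_{j-1}$ by
\[
T_j^\rho\bigl(P\otimes(cv_j+I_jf)\bigr)=
\Bigl(\int_0^tP\,d\rho(f)\Bigr)\otimes v_j-\Bigl(\int_0^tP\,d\rho(v_j)\Bigr)\otimes f .
\]

\begin{definition}
For $k$ in this run, the {\it linear weight} of $y\in Y_k$ is
\[
\ell_k(y)=\bigl((\mu_\kappa\ord_t)\otimes e_\kappa\bigr)
\bigl(T^\rho_{\kappa+1}\cdots T^\rho_k(1\otimes y)\bigr).
\]
\end{definition}

\section{Iterated integrals give an exact formula}\label{exact}

\subsection{The shuffle algebra}

Take a basis $A$ of $W_0$ as an alphabet. Let $\Sh$ be the span of the words
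in $A$, with the shuffle product and with the scalar product for which the
words are orthonormal. Let $\Sh_+$ be the span of the nonempty words, and let
$\nu(F)$, the {\it order} of $F$, be the least length of a word in $F$. We use
the following facts \cite{Reu}. The algebra $\Sh$ is a graded commutative
integral domain. Deleting a given first (or last) letter is a derivation. Lie
polynomials are orthogonal to $\Sh_+^2$.

Write $F=\text{const}+\sum_aF_a.a$, where the dot denotes concatenation, and put
$dF=\sum_aF_a\,da$. The $da$ are commuting symbols of degree~1. Then $d$ is a
derivation, and it maps $\Sh_+$ isomorphically onto $\bigoplus_a\Sh\,da$,
preserving degrees. The inverse map is denoted by $\int$. Thus
\begin{equation}\label{add}
\nu\Bigl(\int F\,dG\Bigr)=\nu(F)+\nu(G)\qquad(F\in\Sh,\ G\in\Sh_+).
\end{equation}

Let $(X_a)$ be the frame of $D$ dual to the differentials of the functions
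$a\in A$. The Chen--Fliess series of a function germ $\varphi$ is
$\hat\varphi=\sum(X_{a_1}\cdots X_{a_n}\varphi)(0)\,a_1\dots a_n$. The map
$\varphi\mapsto\hat\varphi$ is multiplicative by the Leibniz rule, and
$d\hat\varphi=\sum\widehat{X_a\varphi}\,da$. From now on we drop the hats.
The functions $a\in A$ become letters, and \eqref{pfaff} becomes
\[
I_kf=\int f\,dv_k .
\]
So all linear functions lie in $\Sh_+$, and $\nu=\nu_k$ on $W_k$ by \eqref{add}.

If $\xi$ is a Lie polynomial and $X_\xi$ is the corresponding combination of
brackets of the $X_a$, then $\langle\xi,y\rangle=dy(X_\xi(0))$. Hence $w(y)$ is
the least degree of a Lie polynomial that is not orthogonal to $y$. We take this
as the definition of $w$ on the whole shuffle algebra, over any alphabet. It is
an order function and $w\ge\nu$. We write $F\equiv G$ if $F-G$ is a sum of
products of two elements without constant terms. In that case $w(F)=w(G)$.

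\subsection{Transfer operators}

Define $T_k\colon\Sh\otimes W_k\to\Sh_+\otimes W_{k-1}$ by
\begin{equation}\label{T}
T_k\bigl(P\otimes(cv_k+I_kf)\bigr)=
\Bigl(\int P\,df\Bigr)\otimes v_k-\Bigl(\int P\,dv_k\Bigr)\otimes f .
\end{equation}
For $\theta\in\Sh\otimes W_k$ let $\nu(\theta)$ be the least order of its
coefficients in a basis of $W_k$, and put
\[
\omega_k(\theta)=1+\nu(T_1\cdots T_k\theta),\qquad
|\theta|_k=(\nu\otimes e_k)(\theta).
\]
Both are order functions, and for $k\geq1$ both are infinite on $\Sh\otimes v_k$.

Let $\Sh'$ be the shuffle algebra on the letters $a$ and their primed copies
$a'$. Let $\delta\colon\Sh\to\Sh'$ send a word to the sum of all the words
obtained by priming one letter. This is the derivative at $h=0$ of the
substitution $a\mapsto a+ha'$. So $\delta$ is a derivation, and it commutes with
$d$ if we put $\delta(da)=da'$. Define linear maps $\eta_k\colon W_k\to\Sh'_+$
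and $\Phi_k\colon\Sh\otimes W_k\to\Sh'_+$ by
\[
\eta_0=\delta,\qquad\eta_k(cv_k+I_kf)=\delta(I_kf)-f\,\delta v_k,\qquad
\Phi_k(P\otimes g)=\int P\,d\eta_k(g).
\]

\begin{proposition}\label{formula}
One has $w(\delta F)=w(F)$ for $F\in\Sh_+$, and
$w(\Phi_k\theta)=\omega_k(\theta)$ for $\theta\in\Sh\otimes W_k$.
\end{proposition}

\begin{proof}
All the words in $\delta F$ and in $\Phi_k\theta$ have exactly one primed letter.
So only Lie polynomials $\xi'$ with exactly one primed letter matter. For these,
$\langle\xi',\delta F\rangle=\langle\xi,F\rangle$, where $\xi$ is obtained by
erasing the prime. Every Lie polynomial $\xi$ arises in this way from a $\xi'$ of
the same degree. This proves the first statement.

The only word ending with a primed letter in the expansion of
$[a_1,[a_2,\dots,[a_n,a']\dots]]$ is $a_1\dots a_na'$. The scalar product of
this bracket with $\Phi_0(\sum_b P_b\otimes b)=\sum_b P_b.b'$ is therefore the
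coefficient of $a_1\dots a_n$ in $P_a$. Together with $w\ge\nu$, this proves the
second statement for $k=0$.

It remains to show that $\Phi_k\theta\equiv\Phi_{k-1}T_k\theta$. First,
\begin{equation}\label{skew}
\delta g\,dh-\delta h\,dg=\eta_j(g)\,dh-\eta_j(h)\,dg\qquad(g,h\in W_j).
\end{equation}
This is trivial for $j=0$. For $j\ge1$ and $g=cv_j+I_jf$, put $\dot g=c+f$.
Then $dg=\dot g\,dv_j$ and $\delta g-\eta_j(g)=\dot g\,\delta v_j$. So the two
sides differ by $\delta v_j(\dot g\,dh-\dot h\,dg)=0$.

Now let $v=v_k$ and $f\in H_k$. Differentiating the definition of $\eta_k$ and
using \eqref{skew}, we get
\begin{equation}\label{deta}
d\eta_k(I_kf)=\delta f\,dv-\delta v\,df=\eta_{k-1}(f)\,dv-\eta_{k-1}(v)\,df .
\end{equation}
Multiply by $P$ and integrate by parts:
\[
\Phi_k(P\otimes I_kf)\equiv
\int\Bigl(\int P\,df\Bigr)d\eta_{k-1}(v)-\int\Bigl(\int P\,dv\Bigr)d\eta_{k-1}(f)
=\Phi_{k-1}T_k(P\otimes I_kf).
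\]
Both $\Phi_k$ and $T_k$ vanish on $\Sh\otimes v_k$, and the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf}

\subsection{Easier part: statements (a) and (b)}

For $y\in Y_k$ we have $\delta y\equiv\eta_k(y)=\Phi_k(1\otimes y)$. So
Proposition~\ref{formula} gives $w(y)=\omega_k(1\otimes y)$, which is (a).

For $\theta\in\Sh\otimes W_k$ let $\theta^Y$ be its component in
$\Sh\otimes Y_k$.

\begin{lemma}\label{window}
For $k\ge1$ one has $|T_k\theta|_{k-1}\ge|\theta|_k$, with equality if
$\theta=P\otimes g$. Moreover,
\[
|\theta|_k\le\omega_k(\theta)\le\nu(\theta^Y)+s_k .
\]
\end{lemma}

\begin{proof}
The right-hand side of \eqref{T} is $(J\otimes\id)(f\wedge v_k)$, where
$J(h)=\int P\,dh$ raises orders exactly by $\nu(P)$. This proves the equality.
The inequality for a general $\theta$ follows on expanding $\theta$ in an
$e_k$-adapted basis. Since $|\cdot|_0=\omega_0$, we get
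$|\theta|_k\le\omega_k(\theta)$.

Write $\theta^Y=\sum P_i\otimes I_kf_i$, where $(f_i)$ is a basis of $H_k$. In
the basis $v_k,f_1,\dots,f_m$ of $W_{k-1}$, the coefficient of $f_i$ in
$T_k\theta$ is $-\int P_i\,dv_k$. Hence
\begin{equation}\label{up}
\nu(T_k\theta)\le\nu(\theta^Y)+\mu_k .
\end{equation}
We claim that $\nu((T_k\theta)^Y)=\nu(T_k\theta)$. This is trivial for $k=1$.
For $k\ge2$ write $T_k\theta=Q_0\otimes v_{k-1}+\sum_{i\ge1} Q_i\otimes y_i$,
where $(y_i)$ is a basis of $Y_{k-1}$. The linear map
$Q\otimes g\mapsto dQ\cdot dg$, with values in the graded domain
$\Sh[da:a\in A]$, kills the right-hand side of \eqref{T}. Therefore
\[
dQ_0\cdot dv_{k-1}=-\sum_{i\ge1} dQ_i\cdot dy_i .
\]
All the $Q_i$ lie in $\Sh_+$, and $\nu(y_i)>\nu(v_{k-1})$. It follows that
$\nu(Q_0)\ge\min_{i\ge1}\nu(Q_i)$, as claimed. So \eqref{up} can be iterated, and
$\omega_k(\theta)\le1+\nu(\theta^Y)+\mu_1+\dots+\mu_k$.
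\end{proof}

The lemma for $\theta=1\otimes y$ and \eqref{elem} give the inequalities in (b).
In particular, the values of $w$ on different spaces $Y_j\setminus\{0\}$ are
different, so that
\begin{equation}\label{split}
w(y_0+\dots+y_r)=\min_jw(y_j)\qquad(y_j\in Y_j).
\end{equation}
This gives the list of weights. It also shows that
$\{w>s_k\}=Y_{k+1}\oplus\dots\oplus Y_r$. Comparing with \eqref{big}, we obtain
$V_{s_k}(0)=D^{r-k}(0)$.

\subsection{Harder part: statement (c)}

We need three things: a supply of brackets, an estimate for the error made in
replacing $T_j$ by $T_j^\rho$, and the fact that $\omega_\kappa$ can be computed
without looking at the steps before a free step~$\kappa$.

For a linear combination $\xi$ of words, define $\p_\xi\colon\Sh\to\Sh$ by
$\langle u,\p_\xi F\rangle=\langle\xi.u,F\rangle$ for all words $u$. Then
$\p_{\xi.\xi'}=\p_{\xi'}\p_\xi$, the operator $\p_\xi$ commutes with $d$, and the
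constant term of $\p_\xi F$ is $\langle\xi,F\rangle$. If $\xi$ is a Lie
polynomial, then $\p_\xi$ is a derivation, and
\begin{equation}\label{shift}
\p_\xi\int F\,dG=\int\p_\xi F\,dG+\int F\,d(\p_\xi G)+\text{const}.
\end{equation}

\begin{lemma}\label{transl}
Let $\lambda$ be a linear form on $Y_j$ that vanishes where $w>n$. There is a
Lie polynomial $\xi$ of degree at most $n$ such that $\p_\xi=0$ on
$Y_0,\dots,Y_{j-1}$ and $\p_\xi y=\lambda(y)$ for $y\in Y_j$.
\end{lemma}

\begin{proof}
Extend $\lambda$ by zero to $Y_0\oplus\dots\oplus Y_j$. By \eqref{split} it still
vanishes where $w>n$, that is, on the common kernel of the forms
$\langle\xi,\cdot\rangle$ with $\xi$ a Lie polynomial of degree at most $n$. So
$\lambda$ is one of these forms. For the corresponding $\xi$, formula
\eqref{shift} shows successively on $Y_0,Y_1,\dots,Y_j$ that $\p_\xi y$ is a
constant. This constant is $\lambda(y)$.
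\end{proof}

\begin{lemma}\label{brackets}
Suppose that $v=v_k$ lies in $Y_{k-1}$, and let $f\in W_{k-1}\setminus\R v$.
\begin{enumerate}\itemsep=0pt
\item[\rm(i)] If $f\in Y_{k-1}$ and the pair $f,v$ is $w$-adapted, then
$w(\int f\,dv)\le w(f)+w(v)$.
\item[\rm(ii)] $w(\int v^nf\,dv)\le w(\int f\,dv)+n\,w(v)$ for all $n\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $z_n=\frac1{n!}\int v^nf\,dv$.

(i) Extend $f,v$ to a $w$-adapted basis of $Y_{k-1}$, and apply
Lemma~\ref{transl} to the dual forms. We get $\xi,\xi'$, of degrees at most
$w(f)$ and $w(v)$, with $\p_\xi f=\p_{\xi'}v=1$ and $\p_\xi v=\p_{\xi'}f=0$. Then
$\p_\xi z_0=v+\text{const}$ and $\p_{\xi'}z_0=\text{const}$. Hence
$\langle[\xi,\xi'],z_0\rangle=1$.

(ii) Lemma~\ref{transl} with $j=k-1$ gives $\xi$, of degree at most $w(v)$, such
that $\p_\xi v=1$ and $\p_\xi f$ is constant. Adding a multiple of $v$ to $f$
changes $z_n$ by a multiple of $v^{n+2}$. So we may assume that $\p_\xi f=0$. Then
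$\p_\xi z_i=z_{i-1}+\text{const}$ for $i\ge1$.

We have $z_0=y+cv^2$ with $0\ne y\in Y_k$ and $c\in\R$. Lemma~\ref{transl} with
$j=k$ gives $\xi'$, of degree at most $w(y)=w(z_0)$, such that $\p_{\xi'}$ kills
$f$ and $v$, and $\p_{\xi'}z_0=1$. All the $\p_{\xi'}z_i$ are constants.
Therefore $\p_\xi^{\,n-i}\p_{\xi'}\p_\xi^{\,i}z_n$ equals $0$ for $i<n$ and $1$
for $i=n$. Hence $\langle(\operatorname{ad}\xi)^n\xi',z_n\rangle=1$.
\end{proof}

Now fix a run that starts at $\kappa$, and a step $k$ in it. Put
$\tau=v_\kappa$ and $\eps=\eps_k$. We identify $\R[t]$ with
$\R[\tau]\subset\Sh$. This is compatible with integration, and it turns
$\mu_\kappa\ord_t$ into $\nu$. Put $R(g)=g-\rho(g)$.

For $0\ne f\in H_\kappa$ let $\tilde f=f-\chi(f)\tau$. The pair $\tilde f,\tau$
is $\nu$-adapted. Indeed, this is clear if the two orders differ, and for
$c\ne0$ we have $\chi(\tilde f+c\tau)\ne0$, so that
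$\nu(\tilde f+c\tau)\le\mu_\kappa$. Apply \eqref{tens} to
$f\wedge\tau=\tilde f\wedge\tau$. Since $e_{\kappa-1}(\tau)=\mu_\kappa$ and
$e_{\kappa-1}\ge\nu$, we obtain
\begin{equation}\label{start}
e_\kappa(I_\kappa f)=\nu(\tilde f)+\mu_\kappa,\qquad
R(I_\kappa f)=\int\tilde f\,d\tau,\qquad R(\tau)=0 .
\end{equation}

\begin{lemma}\label{error}
\begin{enumerate}\itemsep=0pt
\item[\rm(i)] $\nu(Rg)\ge\min\{\nu(g)+\eps,\ e_j(g)\}$ for $\kappa\le j\le k$ and
$g\in W_j$.
\item[\rm(ii)] $|T_j\theta-T_j^\rho\theta|_{j-1}\ge|\theta|_j+\eps$ for
$\kappa<j\le k$ and $\theta\in\R[\tau]\otimes W_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $j=\kappa$ use \eqref{start}. Let $j>\kappa$, assume (i) for $j-1$, and
write $v=v_j$, $e=e_{j-1}$. We have $e(v)\ge\mu_j+\eps$, and so
$\nu(Rv)\ge\mu_j+\eps$. For $y=I_jf$,
\[
Ry=\int R(f)\,dv+\int\rho(f)\,dR(v).
\]
Since $\nu(Rf)\ge\nu(f)$, also $\nu(\rho f)\ge\nu(f)$. So the second integral
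has order at least $\nu(y)+\eps$. The first one has order at least
$\min\{\nu(y)+\eps,\ \mu_j+e(f)\}$.

If $\mu_j+e(f)<\nu(f)+e(v)$, then $\mu_j+e(f)=e_j(y)$ by Definition~\ref{defe}.
Otherwise $\mu_j+e(f)\ge\nu(f)+e(v)\ge\nu(y)+\eps$. This proves (i) for $y$. It
follows for $g=cv+y$ with $c\ne0$, because $\nu(g)=\mu_j<\nu(y)$ and
$e_j(g)=e_j(y)$.

(ii) By \eqref{tens} it is enough to treat $\theta=P\otimes y$, where
$y=I_jf\neq0$. The difference is $(J\otimes\id)(f\wedge v)$, with
$J(h)=\int P\,dR(h)$. Expand $f\wedge v$ in a basis adapted to both $\nu$ and
$e$, and apply (i). This gives
\[
|T_j\theta-T_j^\rho\theta|_{j-1}\ge
\nu(P)+\min\{e_j(y)+\eps,\ (e\otimes e)(f\wedge v)\}.
\]
Choose $f'\in f+\R v$ with $e(f')$ maximal. Then $f\wedge v=f'\wedge v$, and the
pair $f',v$ is $e$-adapted. By \eqref{tens}, $e_j(y)\le\mu_j+e(f')$. Hence
$(e\otimes e)(f\wedge v)\ge e(f')+e(v)\ge e_j(y)+\eps$.
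\end{proof}

\begin{lemma}\label{free}
For every free step $\kappa$, with $\tau=v_\kappa$, one has
\begin{equation}\label{freeeq}
w\Bigl(\int\tau^n\,dy\Bigr)=n\mu_\kappa+e_\kappa(y)\qquad(0\neq y\in Y_\kappa,\ n\ge0).
\end{equation}
Moreover, $\omega_\kappa(\theta)=|\theta|_\kappa$ for all
$\theta\in\R[\tau]\otimes W_\kappa$.
\end{lemma}

\begin{proof}
Let $y=I_\kappa f$ and $h=\tilde f$. Then
$\int\tau^ndy\equiv\int\tau^nh\,d\tau$, and by \eqref{start} the order of the
last integral is the right-hand side of \eqref{freeeq}. This proves ``$\ge$''.
By \eqref{inY}, $\tau\in Y_{\kappa-1}$. In view of Lemma~\ref{brackets}(ii), the
opposite inequality will follow from
\begin{equation}\label{two}
w(\tau)=\mu_\kappa,\qquad w\Bigl(\int h\,d\tau\Bigr)\le\nu(h)+\mu_\kappa .
\end{equation}
For $\kappa=1$ this holds by Lemma~\ref{brackets}(i), since $w=\nu=1$ on
$Y_0\setminus\{0\}$.

Let $\kappa>1$. Let $\kappa'$ be the preceding free step, put
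$\sigma=v_{\kappa'}$, and assume \eqref{freeeq} for $\kappa'$. We claim that,
for $\kappa'\le j<\kappa$ and $0\ne g\in W_j$:
\begin{enumerate}\itemsep=0pt
\item[(A)] if $e_j(g)>\nu(g)$, then $g=c\sigma^b$ plus terms of higher order,
where $c\ne0$ and $b\ge1$;
\item[(B)] if $e_j(g)=\nu(g)$, then $w(\int\sigma^i\,dg)=i\,\nu(\sigma)+\nu(g)$
for all $i\ge0$.
\end{enumerate}
Statement (A) follows from Lemma~\ref{error}(i) for the run of $\kappa'$, which
gives $\nu(Rg)>\nu(g)$.

In (B) we have $g\in Y_j$ by \eqref{inY}, and for $j=\kappa'$ the statement is
\eqref{freeeq}. We proceed by induction on $j$. Let $j>\kappa'$ and $g=I_jg_1$.
Step $j$ is not free, so $(\nu\otimes e_{j-1})(g_1\otimes v_j)>\nu(g)$. The
equality $e_j(g)=\nu(g)$ therefore forces $e_{j-1}(g_1)=\nu(g_1)$. By (A),
applied to $v_j\in W_{j-1}$, we have $v_j=c\sigma^b$ plus terms of higher
order. Hence, up to terms of higher order,
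$\int\sigma^i\,dg=\int\sigma^ig_1\,dv_j$ is a nonzero multiple of
\[
\int g_1\,d(\sigma^{i+b})\equiv-\int\sigma^{i+b}\,dg_1 .
\]
By (B) for $g_1$, the weight of the last integral equals its order, which is
$i\,\nu(\sigma)+\nu(g)$. This proves (B).

Now take $j=\kappa-1$. Statement (B) for $g=\tau$ and $i=0$ gives
$w(\tau)=\mu_\kappa$. Consider the elements $g\in h+\R\tau$ with
$\nu(g)=\nu(h)$. There are two cases.

Suppose that one of them satisfies $e_j(g)>\nu(g)$. By (A), the integral
$\int g\,d\tau\equiv\int h\,d\tau$ equals $c\int\sigma^b\,d\tau$ up to terms of
higher order. By (B) for $\tau$, its weight is $\nu(h)+\mu_\kappa$.

Otherwise all these $g$, and $h$ among them, lie in $Y_{\kappa-1}$, and
$w(g)=\nu(h)$ by (B). Then the pair $h,\tau$ is $w$-adapted. This is clear if
$\nu(h)\ne\mu_\kappa$. If $\nu(h)=\mu_\kappa$, it holds because every element of
$h+\R\tau$ has order $\mu_\kappa$, the pair being $\nu$-adapted. So
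Lemma~\ref{brackets}(i) applies. Thus \eqref{two} and \eqref{freeeq} are proved.

We pass to the last statement. For $F,G\in\Sh_+$, integration by parts gives
$\delta\int F\,dG\equiv\int(\delta F\,dG-\delta G\,dF)$. Take $F=\tau^nf$ and
$G=\tau$, and use \eqref{deta}:
\[
\delta\int\tau^n\,dy\equiv\int\tau^n(\delta f\,d\tau-\delta\tau\,df)
=\Phi_\kappa(\tau^n\otimes y).
\]
By Proposition~\ref{formula} and \eqref{freeeq},
$\omega_\kappa(\tau^n\otimes y)=|\tau^n\otimes y|_\kappa$. By
Theorem~\ref{main}(b) this number lies in
$(s_{\kappa-1}+n\mu_\kappa,\ s_{\kappa-1}+(n+1)\mu_\kappa]$. These intervals are
disjoint for different $n$. Hence, if $\theta^Y=\sum\tau^n\otimes y_n$, both
$\omega_\kappa(\theta)$ and $|\theta|_\kappa$ equal
$\min_n|\tau^n\otimes y_n|_\kappa$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Put $\theta=T_{\kappa+1}\cdots T_k(1\otimes y)$ and
$\theta^\rho=T^\rho_{\kappa+1}\cdots T^\rho_k(1\otimes y)$. Then
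\[
\theta-\theta^\rho=\sum_{j=\kappa+1}^k
T_{\kappa+1}\cdots T_{j-1}\,(T_j-T_j^\rho)\,T^\rho_{j+1}\cdots T^\rho_k(1\otimes y).
\]
By Lemmas~\ref{window} and~\ref{error}(ii), neither $T_j$ nor $T_j^\rho$ lowers
$|\cdot|$, and their difference raises it by at least $\eps$. Therefore
\begin{equation}\label{final}
\omega_\kappa(\theta-\theta^\rho)\ge|\theta-\theta^\rho|_\kappa\ge e_k(y)+\eps .
\end{equation}
By (a), $\omega_\kappa(\theta)=w(y)$. By Lemma~\ref{free},
$\omega_\kappa(\theta^\rho)=|\theta^\rho|_\kappa=\ell_k(y)$. Since
$\omega_\kappa$ is an order function, (c) follows.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}

(i) This follows from Theorem~\ref{main}(b). For the last claim note that
$\mu_r=\nu(v_r)\le w(v_r)\le s_{r-1}$.

(ii) Call an element of $\Sh\otimes W_j$ pure if it has the form $P\otimes g$
modulo $\Sh\otimes v_j$. By Lemma~\ref{window}, $T_j$ preserves $|\cdot|$ on
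pure elements. For $m=1$ all elements are pure.

If step $j$ is retaining, then $e_j(I_jf)=\mu_j+e_{j-1}(f)$, and
$T_j(P\otimes I_jf)=-(\int P\,dv_j)\otimes f$ modulo $\Sh\otimes v_{j-1}$. So
$T_j$ maps pure elements to pure ones, and by \eqref{tens} it preserves
$|\cdot|$ on all elements.

Under either hypothesis, therefore, $|\theta|_\kappa=e_k(y)$ in the notation of
\eqref{final}. Hence $\ell_k(y)=e_k(y)$, and Theorem~\ref{main}(c) applies.

(iii) The steps $2,\dots,2\mu_r$ are retaining. For $j>2\mu_r$, \eqref{elem} gives
$\gamma_j\ge s_{j-2}+1-\mu_j\ge j-\mu_r>\mu_r$. So there is one run, and
$\eps_k>\mu_k$ for all $k$. Then $w(y)\le s_k<e_k(y)+\eps_k$, and
Theorem~\ref{main}(c) gives $w(y)=\ell_k(y)$. \qed

\appendix

\section{Proof of Theorem \ref{pell}}\label{pfpell}

Start from the contact system on $J^n(1,2)$,
\begin{equation}\label{jets}
d\varphi_i=\varphi_{i+1}\,d\tau,\qquad d\psi_i=\psi_{i+1}\,d\tau\qquad(0\le i<n).
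\end{equation}
Put $x=\tau^N+\varphi_0$ and $g=\tau^L+\psi_0$, and adjoin six coordinates
subject to
\begin{equation}\label{six}
\begin{aligned}
dp&=\tau\,dx,&\qquad d\alpha&=x\,dq,&\qquad dz_1&=q\,d\beta,\\
dq&=g\,dx,&d\beta&=p\,dq,&dz_2&=\alpha\,d\beta .
\end{aligned}
\end{equation}
Use as coordinates on $J^n(1,2)$ the functions $\tau,x,g$ and the total
derivatives of $x,g$, less their values at $0$. We get an EKR form of type
$1.2.3.3.1\dots1$ and length $r=n+3$. Its successive active coordinates are
\[
(\beta,z_1,z_2),\quad(\beta,q,\alpha),\quad(q,p,x),\quad(x,g,\tau),\quad
(\tau,x',g'),\quad\dots
\]
The only nonzero constants are $L!$ and $N!$, at the places $L+3$ and $N+3$. By
\cite[Theorem~1]{Mor09}, the type of the form is its singularity class.

The pivot is $\tau$ in the first $n$ steps, and then $x,q,\beta$. On $Y_n$, which
is spanned by $x$ and $g$, the function $e_n$ has the single value $n+1$.
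Definition~\ref{defe} gives the following table, in which $e$ means $e_k$ on $Y_k$.
\[
\begin{array}{c|cc|cc|cc|cc}
&x&g&p&q&\alpha&\beta&z_1&z_2\\\hline
\nu&N&L&N{+}1&N{+}L&2N{+}L&2N{+}L{+}1&3N{+}2L{+}1&4N{+}2L{+}1\\
e-(n{+}1)&0&0&1&L&N{+}L&N{+}L{+}1&2N{+}2L{+}1&3N{+}2L{+}1
\end{array}
\]
The last three steps all have the gap $\eps=n+1-N\ge1$. So they are rigid, and
there is one run.

Take $\chi(\varphi_n)=\chi(\psi_n)=0$. Then $\rho$ is the restriction to the
integral curve $\tau=t$, $\varphi_i=\psi_i=0$. On this curve $x=t^N$, $g=t^L$, and
\[
p=\frac{Nt^{N+1}}{N+1},\quad q=\frac{Nt^{N+L}}{N+L},\quad
\alpha=\frac{Nt^{2N+L}}{2N+L},\quad\beta=\frac{N^2t^{2N+L+1}}{(N+1)(2N+L+1)} .
\]
The curve is the prolongation of its projection $(\beta,z_1,z_2)$. After a
rescaling of the axes, that projection is the monomial curve of the theorem.

We compute the linear weights, omitting $\rho$ from the notation. Modulo
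$\R[t]\otimes\tau$,
\begin{equation}\label{last}
T^\rho_{n+1}(P\otimes p+Q\otimes q)=
\Bigl(\int(P+Lt^{L-1}Q)\,dt\Bigr)\otimes x-\Bigl(\int Q\,dx\Bigr)\otimes g .
\end{equation}
For $y=\alpha,\beta,z_1,z_2$, the element $1\otimes y$ arrives in
$\R[t]\otimes W_{n+1}$, modulo $\R[t]\otimes x$, with $(P,Q)$ equal respectively to
\[
(0,\,x),\qquad(-q,\,p),\qquad\Bigl(-\int q\,dq,\ \int q\,dp\Bigr),\qquad
\Bigl(-\int\alpha\,dq,\ \int(\alpha\,dp-\beta\,dx)\Bigr).
\]
In the last case
\[
P=-\frac{N^2t^{3N+2L}}{(2N+L)(3N+2L)},\qquad
Q=\frac{N^2t^{3N+L+1}}{(2N+L)(N+1)(2N+L+1)} .
\]
The four values of $P+Lt^{L-1}Q$ are
\begin{gather*}
L\,t^{N+L-1},\qquad
N\Bigl(\frac L{N+1}-\frac1{N+L}\Bigr)t^{N+L},\\
\frac{N^2}{N+L}\Bigl(\frac L{2N+L+1}-\frac1{2N+2L}\Bigr)t^{2N+2L},\\
\frac{N^2}{2N+L}\Bigl(\frac L{(N+1)(2N+L+1)}-\frac1{3N+2L}\Bigr)t^{3N+2L}.
\end{gather*}
The first three are nonzero, because $L\ge2$. So $\alpha,\beta,z_1$ are not
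resonant, and their weights are the expected ones. The fourth value vanishes
exactly when
\begin{equation}\label{conic}
L(3N+2L)=(N+1)(2N+L+1).
\end{equation}
If \eqref{conic} fails, then $\ell_r(z_2)=e_r(z_2)=n+3N+2L+2$. If it holds, only
the second term of \eqref{last} remains. Its coefficient has order $4N+L+1$, and
so $\ell_r(z_2)=e_r(z_2)+N-L$.

The weights of $\alpha$ and $\beta$ are different. By Lemma~\ref{brackets}(i),
\[
w(z_2)\le w(\alpha)+w(\beta)=e_r(z_2)+\eps .
\]
Theorem~\ref{main}(c) now gives $w(z_2)=\min\{\ell_r(z_2),\ e_r(z_2)+\eps\}$.
Since $w(z_1)<w(z_2)$, this is the degree of nonholonomy.

Finally, put $X=2L-1$ and $Y=2N+1$. Then \eqref{conic} becomes $Y^2-XY-X^2=-1$,
that is, the Pell equation $(2X+Y)^2-5Y^2=4$. It is classical that the solutions
in positive integers are $(X,Y)=(F_{2j-1},F_{2j})$. Both entries are odd exactly
when $j\equiv1\pmod3$. The condition $1<L<N$ excludes only $j=1$. \qed

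\begin{remark}\label{nopoly}
Take $n=N$. The degree of nonholonomy is $4N+2L+2+\Delta$, where $\Delta=1$ on
the conic \eqref{conic} and $\Delta=0$ elsewhere. It cannot be given by finitely
many polynomials in $N,L$ on sets defined by linear inequalities and congruences
with integer coefficients. Indeed, such sets are finite unions of translates of
finitely generated monoids \cite{GS}. One of these translates would contain
infinitely many points of the conic, and hence an infinite arithmetic
progression starting at one of them. The conic contains no line. So $\Delta$
would be a polynomial on that progression, equal to $1$ at the first point and
to $0$ at all but at most two points, which is impossible.
\end{remark}

\begin{remark}
For $N=n=10$ and $L=7$ we have $e_r(z_2)=56$, $w(z_2)=57$ and $\ell_r(z_2)=59$.
Thus the truncation at $e_k+\eps_k$ in Theorem~\ref{main}(c) cannot be raised in
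general.
\end{remark}

\section{Two singularity classes sharing a small growth vector}\label{same}

Take \eqref{jets} with $n=2$, and adjoin $p,q$ as in \eqref{six}. We make two
different choices of $x$, $g$ and of the last step.

First let $x=\varphi_0$ and $g=\tau^2+\psi_0$, and let the last two equations be
$d\alpha=p\,dx$, $d\beta=q\,dx$. This is an EKR form of type $1.1.2.1$. Step~3
is free, with $\mu_3=3$, $e_3(p)=4$ and $e_3(q)=5$. Step~4 is retaining, and it
gives the expected weights $7$ and $8$.

Next let $x=\tau^2+\varphi_0$ and $g=\psi_0$, and let the last two equations be
$d\alpha=x\,dq$, $d\beta=p\,dq$. The type is now $1.2.3.1$. Step~3 is rigid,
with $\mu_3=2$, $\nu(p)=3$, $e_3(p)=4$ and $\nu(q)=e_3(q)=5$. Step~4 is free. By
Example~\ref{ex2} it gives the expected weights $2+5=7$ and
$\min\{3+5,\,5+4\}=8$.

Corollary~\ref{cor}(ii) applies to both germs. Both have the weights
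$1,1,1,2,2,3,3,4,5,7,8$ and the small growth vector $[3,5,7,8,9,9,10,11]$. Yet
they lie in different singularity classes, and even in different sandwich
classes of \cite{Mor09}. So the theorem of \cite{Sik} does not extend to forms
with constants.

\end{document}
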